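\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\varepsilon}
\def\O{{\mathcal{O}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\title{Nef anti-canonical divisors and degrees of vertical parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ejiri and Gongyo which bounds the
Iitaka--Kodaira dimension of a nef anti-log canonical divisor of a klt pair by
that of its restriction to a general fibre of the maximal rationally chain
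connected fibration. We also obtain their injectivity theorem in every
characteristic. The weak positivity of direct images is replaced by an
elementary estimate for the divisor of a rational function under the Frobenius
trace, and no minimal model of the base is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
A variety with positive anti-canonical class tends to carry many rational
curves. For instance, klt log Fano pairs in characteristic zero are rationally
connected, by Zhang~\cite{Zha06} and
Hacon--M\textsuperscript{c}Kernan~\cite{HM07}. The latter authors asked whether,
when the anti-log canonical divisor is only nef, its Iitaka--Kodaira dimension
is a lower bound for the dimension of the fibres of the maximal rationally chain
connected fibration. Ejiri and Gongyo answered this in a stronger form.

In this article, we give a simpler proof of their theorem:
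\begin{thm}[{\cite[Theorem~1.1]{EG19}}]\label{thm:main}
Let $(X,\Delta)$ be a projective klt pair in characteristic zero with
$-(K_X+\Delta)$ nef. Let $F$ be a general fibre of the maximal rationally chain
connected fibration $f:X\dashrightarrow Y$, and write
$K_F+\Delta_F=(K_X+\Delta)|_F$. Then
$$\kappa(X,-(K_X+\Delta))\le\kappa(F,-(K_F+\Delta_F))\le\dim X-\dim Y.$$
\end{thm}
The same argument yields their injectivity theorem, with no condition on the
denominators of $\Delta$:
\begin{thm}[{cf.~\cite[Theorem~1.2]{EG19}}]\label{thm:intro-inj}
Over an algebraically closed field of characteristic zero $($resp.\ $p>0)$,
consider a morphism $f:X\to Y$ of smooth projective varieties with
$f_*\O_X=\O_Y$ and a $\Q$-divisor $\Delta\ge0$ on $X$. Assume that
$L:=-(K_{X/Y}+\Delta)$ is nef and that $(F,\Delta|_F)$ is klt $($resp.\
strongly $F$-regular$)$ for a general fibre $F$. Then the restriction maps
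$$H^0(X,\lfloor mL\rfloor)\to H^0(F,\lfloor mL|_F\rfloor)\qquad(m\ge1)$$
are all injective, and hence $\kappa(X,L)\le\kappa(F,L|_F)$.
\end{thm}

The proof in \cite{EG19} combines the weak positivity theorems for direct images
of log pluricanonical sheaves, one in each characteristic, with flattening and
alterations. To reach Theorem~\ref{thm:main}, it also uses Zhang's
theorem~\cite{Zha05} that the base has numerical Kodaira dimension zero, and
then the existence of a good minimal model of the base.
Campana--Cao--Matsumura~\cite{CCM21} later treated the numerical dimension by
means of singular metrics on direct images, and
Ejiri--Iwai--Matsumura~\cite{EIM23} gave an algebraic argument for morphisms,
again by weak positivity. For further extensions, see \cite{Cha23,BBC23}.
We use none of these results.

Our argument runs as follows. Everything is deduced from one inequality: if
$N=-(K_{X/Y}+B)$ is nef and $B$ is a klt or strongly $F$-regular boundary on a
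general fibre, then the vertical part $B^v$ has degree at most zero
(Theorem~\ref{thm:deg}). To prove it, we attach to an ample divisor $D$ a number
$\mu(D)$, which measures how much of the degree of $D$ can be put on vertical
divisors without creating base points on the generic fibre. In characteristic
$p$, the relative Frobenius trace takes sections of $p^eA+(p^e-1)N$ to sections
of $p^eA$, and it increases the vertical part of their divisors by at least
$(p^e-1)B^v$, up to a bounded error. For $A$ sufficiently ample, this gives
$$\mu(A)\ge\mu(A+N)+\deg B^v.$$
As $N$ is nef, $\mu(A+N)\ge\mu(A)$, so $\deg B^v\le0$. If a pluri-anti-canonical
divisor contained a fibre, we could construct a $B$ violating this inequality.

In positive characteristic, the main tools are just duality for Frobenius and
Serre's finiteness theorem. Characteristic zero follows by reduction modulo $p$,
using the local theorem that klt pairs have strongly $F$-regular
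type~\cite{Tak04}. For Theorem~\ref{thm:main} we need one more fact, namely that
a smooth model of the base has pseudo-effective canonical divisor. This is
quoted from \cite{HM07,GHS03,BDPP13}; the original proof also starts from the
non-uniruledness of the base.

Several of the ideas are borrowed. Blowing up a fibre and adding a small
multiple of an anti-canonical divisor to the boundary, as we do in
Section~\ref{section:inj}, are devices from \cite{EG19}. The statement of
Theorem~\ref{thm:deg} is a numerical relative of \cite{Zha05,CZ13} and
\cite[Theorem~3.1]{EG19}; our contribution is its direct proof. Obtaining
positivity from Frobenius, and transferring it to characteristic zero, follows
Patakfalvi~\cite{Pat14}. The relative trace is used in \cite{PSZ18,Eji19}, and
the way we produce non-vanishing sections is in the spirit of \cite{MS14}.
Comparing a threshold with itself is a trick of Viehweg~\cite{Vie83}.

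\begin{notation}
Except in Theorem~\ref{thm:main}, varieties are integral and defined over an
algebraically closed field $k$. The phrase ``klt (resp.\ strongly $F$-regular)''
refers to characteristic zero (resp.\ $p>0$). Sections of
$\O(D)=\O(\lfloor D\rfloor)$ are regarded as rational functions. A
$\Q$-divisor is \textit{$\Z_{(p)}$-Cartier} if its product with some integer
prime to $p$ is Cartier.
\end{notation}

\section{Preliminaries}
This section collects the facts on singularities that we quote, and describes
the relative Frobenius trace in coordinates.

\subsection{Singularities of pairs}\label{subsection:sing}
For the definitions of klt and strongly $F$-regular pairs we refer to
\cite{KM98,HW02}.

Let $V$ be a normal variety in characteristic $p>0$, and put $q=p^e$. Choose
regular parameters $z_1,\dots,z_m$ at a smooth closed point, and put
$K_V=\Div(dz_1\wedge\dots\wedge dz_m)$. The monomials $z^a$ with $0\le a_i<q$
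form a basis of the local ring at this point over its subring of $q$-th powers,
and hence a basis of $k(V)$ over $k(V)^q$. Let
$$\tau_V:k(V)\to k(V)^q$$
extract the coefficient of $(z_1\cdots z_m)^{q-1}$. Duality for Frobenius
\cite[\S1.3]{BK05}, extended from the smooth locus by reflexivity, says that
$u\mapsto\tau_V(u\,\cdot\,)$ is an isomorphism
\begin{equation}\label{eq:duality}
\O_V((1-q)K_V-D)\cong\mathcal{H}om_{\O_V^q}(\O_V(D),\O_V^q)
\end{equation}
for every Weil divisor $D$.

Now let $V$ be a normal variety in any characteristic, and $B\ge0$ a
$\Q$-divisor with $K_V+B$ $\Q$-Cartier. We use three standard facts.
\begin{itemize}
\item[(S1)] If $(V,B)$ is klt (resp.\ strongly $F$-regular) and $\Theta\ge0$ is
$\Q$-Cartier, then $(V,B+\e\Theta)$ has the same property for $0<\e\ll1$.
\item[(S2)] If $(V,B)$ is strongly $F$-regular and $K_V+B$ is
$\Z_{(p)}$-Cartier, then $\O_V^q\subseteq\O_V((q-1)B)$ splits locally for all
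sufficiently divisible $e$. By \eqref{eq:duality}, this means that
$\tau_V:\O_V((1-q)(K_V+B))\to\O_V^q$ is surjective.
\item[(S3)] (\cite[Corollary~3.4]{Tak04}) If a klt pair in characteristic zero
is spread out over a finitely generated $\Z$-algebra, then its geometric fibres
over the closed points of a dense open set are strongly $F$-regular.
\end{itemize}

\subsection{The relative trace}
\begin{notation}\label{notation:f}
Let $X$ be a normal projective variety of dimension $n$ and $Y$ a smooth variety
of dimension $d>0$. Let $f:X\dashrightarrow Y$ be a dominant rational map
defined in codimension one; this is automatic if $Y$ is projective. Divisors on
$Y$ then pull back to Weil divisors on $X$, and we put $K_{X/Y}=K_X-f^*K_Y$.

We assume that $f$ restricts to a proper morphism $X_0\to Y_0$ between dense
open sets. By properness, no point outside $X_0$ is mapped into $Y_0$. A closed
fibre $F$ over $Y_0$ is called \textit{good} if it is a normal variety and $f$
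is flat along it. We assume that a general fibre is good.

The generic fibre, which is projective over $k(Y)$, is denoted by $X_\eta$. We
write $D=D^h+D^v$ for the decomposition of a $\Q$-divisor on $X$ into its
horizontal part, whose components dominate $Y$, and its vertical part.
\end{notation}

Let $F$ be a good fibre. Both $f$ and $X$ are smooth at the smooth points of
$F$, so any $\Q$-divisor whose support does not contain $F$ can be restricted to
$F$. Take regular parameters $y_1,\dots,y_d$ of $Y$ at $f(F)$, and complete them
by $x_1,\dots,x_{n-d}$ to regular parameters of $X$ at a smooth closed point of
$F$. We say that these coordinates are \textit{adapted to $F$}. They give
canonical divisors $K_X=\Div(dx\wedge dy)$, $K_Y=\Div(dy)$ and
$K_F=\Div(dx|_F)$, for which
$$F\not\subseteq\Supp K_{X/Y}\quad\text{and}\quad K_{X/Y}|_F=K_F.$$
In characteristic $p$, they also give maps $\tau_X$, $\tau_Y$ and $\tau_F$.

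\begin{lem}\label{lem:trace}
Assume that $\operatorname{char}k=p>0$, and fix coordinates adapted to a good
fibre $F$. For each $q=p^e$ there is a map $T:k(X)\to k(X)$, linear over both
$k(Y)$ and $k(X)^q$, with the following properties.
\begin{itemize}
\item[(1)] On the domain of $f$, it sends $\O_X((1-q)K_{X/Y})$ into $\O_X$.
\item[(2)] If $u$ is regular at the generic point of $F$, then so is $T(u)$, and
$T(u)|_F=\tau_F(u|_F)$.
\item[(3)] There is a divisor $R$, independent of $q$ and $u$, such that
$$(\Div T(u))^v\ge\big(\Div u-(q-1)K_{X/Y}\big)^v-R
\quad\text{whenever }T(u)\ne0.$$
\end{itemize}
\end{lem}
\begin{proof}
Expand $u=\sum c_{a,b}^q\,x^ay^b$ with all exponents less than $q$, and define
$$T(u):=\sum_b c_{\mathbf{t},b}^q\,y^b,\qquad\mathbf{t}:=(q-1,\dots,q-1).$$
This is the coefficient of $x^{\mathbf t}$ with respect to the basis $\{x^a\}$
of $k(X)$ over the compositum $k(Y)k(X)^q$, so $T$ is linear as stated. In the
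situation of (2), all the $c_{a,b}$ are regular at the generic point of $F$, and
we get (2) by setting $y=0$.

To prove (1) at a point $\xi$, choose a basis $\{g_i\}$ of $\O_{Y,f(\xi)}$ over
$\O_{Y,f(\xi)}^q$. By \eqref{eq:duality}, the dual basis has the form
$\tau_Y(g_i'\,\cdot\,)$ with $g_i'\in\O_Y((1-q)K_Y)_{f(\xi)}$. We have
$$T(u)=\sum_i g_i\,\tau_X(g_i'u).$$
Indeed, both sides are $k(X)^q$-linear, and for $u=x^ag$ with $g\in k(Y)$ both
equal $g$ if $a=\mathbf t$ and $0$ otherwise. If
$u\in\O_X((1-q)K_{X/Y})_\xi$, then $g_i'u\in\O_X((1-q)K_X)_\xi$, so each term is
regular at $\xi$ by \eqref{eq:duality}.

For (3), let $P$ be a vertical prime divisor, and write
$\ord_P(k(Y)^\times)=m_P\Z$ with $m_P\ge1$. Since $f$ is flat with reduced
fibres over a dense open subset of $Y_0$, we have $m_P=1$ for all but finitely
many $P$. Put $R=\sum(m_P-1)P$. The desired inequality at $P$ is unchanged when
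$u$ is multiplied by an element of $k(Y)^\times$. Hence we may assume that the
coefficient of $P$ in $\Div u-(q-1)K_{X/Y}$ lies in $[0,m_P-1]$. The right-hand
side then has coefficient $\le0$ at $P$, while $\ord_PT(u)\ge0$ by (1).
\end{proof}

\section{An inequality for vertical parts}\label{section:deg}
In this section we prove the theorem that takes the place of weak positivity.
We keep Notation~\ref{notation:f}. Fix an embedding $X\subseteq\P^\nu$ with
hyperplane section $H$, and put $\deg D=D\cdot H^{n-1}$ for a $\Q$-Weil divisor
$D$.

\begin{thm}\label{thm:deg}
Let $B$ be a $\Q$-divisor on $X$ such that $N:=-(K_{X/Y}+B)$ is $\Q$-Cartier,
and assume the following:
\begin{itemize}
\item[$(*)$] there is a good fibre $F\not\subseteq\Supp B$ such that $B$ is
effective near $F$ and $(F,B|_F)$ is klt $($resp.\ strongly $F$-regular$)$.
\end{itemize}
If $N$ is nef, then $\deg B^v\le0$.
\end{thm}

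We first introduce the invariant $\mu$.
\begin{defn}
Let $D$ be a $\Q$-divisor on $X$. The non-zero elements of $H^0(X_\eta,D)$ are
the $u\in k(X)^\times$ with $(\Div u+D)^h\ge0$. The \textit{weight} of such a
section is $\deg(\Div u+D)^v$.

For $D$ ample, let $\mu(D)$ be the supremum of the real numbers $t$ with the
following property: for some $l>0$ with $lD$ Cartier, the sections in
$H^0(X_\eta,lD)$ of weight at least $lt$ have no common zero on $X_\eta$.
\end{defn}
A section of $D$ has weight at most $\deg D$, because $\deg\Div u=0$. Its weight
is non-negative if it extends to $X$. Weights add when sections are multiplied.
Therefore, for ample $D,D'$ and $c\in\Q_{>0}$,
\begin{equation}\label{eq:mu}
\begin{gathered}
0\le\mu(D)\le\deg D,\qquad\mu(cD)=c\mu(D),\\
\mu(D+D')\ge\mu(D)+\mu(D').
\end{gathered}
\end{equation}

\begin{lem}\label{lem:span}
Let $A$ be a Cartier divisor, $D$ an ample $\Q$-divisor and $t<\mu(D)$. There is
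a constant $c$ such that, for every $j\ge0$, the $k(Y)$-vector space
$H^0(X_\eta,A+jD)$ is spanned by sections of weight at least $jt-c$.
\end{lem}
\begin{proof}
Choose $l$ with $lD$ Cartier and sections $s_0,\dots,s_r\in H^0(X_\eta,lD)$ of
weight at least $lt$ without common zero. They define a finite morphism
$X_\eta\to\P^r_{k(Y)}$. By Serre's theorem, applied to the push-forwards of
$\O_{X_\eta}(A+jD)$ for $0\le j<l$, the module
$\bigoplus_{j\ge0}H^0(X_\eta,A+jD)$ has finitely many homogeneous generators
over $k(Y)[s_0,\dots,s_r]$. Their products with monomials in the $s_i$ are the
required sections.
\end{proof}

The next proposition is the heart of the argument.
\begin{prop}\label{prop:key}
Assume that $\operatorname{char}k=p>0$, that $B$ satisfies $(*)$, that
$N=-(K_{X/Y}+B)$ is $\Z_{(p)}$-Cartier, and that $H+N$ is ample. Then, for
$A:=(\nu+1)H$,
$$\mu(A)\ge\mu(A+N)+\deg B^v.$$
\end{prop}
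\begin{proof}
We use coordinates adapted to $F$. Let $q=p^e$, with $e$ so divisible that
$(q-1)(H+N)$ is Cartier and free, and that (S2) holds for $(F,B|_F)$. Put
$$D_q:=qA+(q-1)N=A+(q-1)(A+N).$$
Near $F$ we have $B\ge0$, so Lemma~\ref{lem:trace}~(1) and $k(X)^q$-linearity
show that $T$ sends $\O_X(D_q)$ into $\O_X(qA)$ there. By properness, every
neighbourhood of $F$ contains $X_\eta$. We thus get a $k(Y)$-linear map
$$T:H^0(X_\eta,D_q)\to H^0(X_\eta,qA).$$

We first show that its image has no common zero. It suffices to find, for each
closed point $z\in F$, a section $u\in H^0(X,D_q)$ such that $T(u)$ generates
$\O_X(qA)$ at $z$. Choose a hyperplane missing $z$, let $H_z$ be the divisor it
cuts out on $X$, and let $w_1,\dots,w_\nu$ be affine coordinates on its
complement. The divisor
$$D_q-\nu(q-1)H_z\sim A+(q-1)(H+N)$$
is free, so it has a global section $u_0$ which generates it at $z$. Then
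$$u_0w^a\in H^0(X,D_q)\qquad\text{for }0\le a_1,\dots,a_\nu<q.$$
Let $s$ generate $\O_X(A)$ at $z$. Then $u_0/s^q$ generates $\O_X((q-1)N)$ at
$z$, so its restriction generates $\O_F((1-q)(K_F+B|_F))$ at $z$. The monomials
$w^a$ generate $\O_{F,z}$ as a module over $\O_{F,z}^q$. Hence, by (S2), one of
the functions $\tau_F\big((u_0w^a/s^q)|_F\big)$ is a unit at $z$. By
Lemma~\ref{lem:trace}~(2), $T(u_0w^a)/s^q$ is then a unit of $\O_{X,z}$, as
required.

Next we compare weights. Since $qA-(q-1)K_{X/Y}=D_q+(q-1)B$,
Lemma~\ref{lem:trace}~(3) gives
$$(\Div T(u)+qA)^v\ge(\Div u+D_q)^v+(q-1)B^v-R$$
whenever $T(u)\ne0$. Fix $t<\mu(A+N)$. By Lemma~\ref{lem:span}, the space
$H^0(X_\eta,D_q)$ is spanned over $k(Y)$ by sections of weight at least
$(q-1)t-c$, where $c$ does not depend on $q$. Their non-zero images span the
image of $T$, so they have no common zero on $X_\eta$. It follows that
$$q\,\mu(A)\ge(q-1)(t+\deg B^v)-c-\deg R.$$
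Divide by $q$, let $q\to\infty$, and then let $t\to\mu(A+N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Fix a rational number $0<\delta<1$. It is enough to prove the following
statement, in which $N$ need not be nef:
\begin{equation}\label{eq:delta}
\text{if $(*)$ holds and $\delta H+N$ is ample, then }\deg B^v\le\delta\deg H.
\end{equation}

Suppose first that $\operatorname{char}k=p>0$ and that $N$ is
$\Z_{(p)}$-Cartier. For $A=(\nu+1)H$, the properties \eqref{eq:mu} give
$$\mu(A+N)\ge\mu(A-\delta H)+\mu(\delta H+N)\ge\mu(A)-\delta\deg H.$$
Together with Proposition~\ref{prop:key}, this proves \eqref{eq:delta}.

Next, let $N$ have arbitrary index in characteristic $p$. In coordinates adapted
to $F$ we have $F\not\subseteq\Supp N$, so there is an effective Cartier divisor
$C\ge N$ not containing $F$. Put $B_i:=B+(C-N)/(p^i-1)\ge B$. For $i\gg0$,
$$N_i:=-(K_{X/Y}+B_i)=\frac{p^iN-C}{p^i-1}$$
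is $\Z_{(p)}$-Cartier, $\delta H+N_i$ is ample, and $B_i$ satisfies $(*)$ by
(S1). Hence $\deg B^v\le\deg B_i^v\le\delta\deg H$.

Finally, let $\operatorname{char}k=0$. Spread out $f$, $F$, $H$, the canonical
divisors and the components of $B$ over a finitely generated $\Z$-subalgebra of
$k$, and take the geometric fibre over a general closed point. The conditions of
Notation~\ref{notation:f} persist, $F$ stays good, and $\delta H+N$ stays ample.
Each component of $B$ keeps its degree and stays horizontal or vertical. By
(S3), condition $(*)$ persists as well. Thus \eqref{eq:delta} follows from the
case of positive characteristic.
\end{proof}

\section{Injectivity of restriction to fibres}\label{section:inj}
We now prove an injectivity theorem which allows a pseudo-effective divisor $M$
on the base. The choices $M=0$ and $M=K_Y$ will give the two theorems of the
introduction; this is why we need no minimal model of $Y$.

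\begin{thm}\label{thm:inj}
In Notation~\ref{notation:f}, assume that $Y$ is projective. Let $\Delta\ge0$ be
a $\Q$-divisor on $X$ and $M$ a pseudo-effective divisor on $Y$ such that
\begin{itemize}
\item[(i)] $L:=-(K_{X/Y}+\Delta+f^*M)$ is $\Q$-Cartier and nef;
\item[(ii)] $(F,\Delta|_F)$ is klt $($resp.\ strongly $F$-regular$)$ for a
general fibre $F$.
\end{itemize}
Let $Z\not\subseteq\Supp\Delta$ be a good fibre. If $\Gamma\equiv L$ is an
effective $\Q$-Cartier divisor, then $Z\not\subseteq\Supp\Gamma$.
\end{thm}
\begin{proof}
Use coordinates adapted to $Z$, and move $M$ in its linear equivalence class so
that it avoids the point $f(Z)$. Then $Z\not\subseteq\Supp L$.

Let $\sigma:Y'\to Y$ and $\varphi:X'\to X$ be the blow-ups of $f(Z)$ and $Z$,
and let $f':X'\dashrightarrow Y'$ be the induced map. (If $d=1$, the blow-ups
are isomorphisms.) Since $f$ is flat along $Z$, we have
$\varphi^{-1}(X_0)=X_0\times_YY'$. Hence
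$E:=\varphi^{-1}(Z)\cong Z\times\P^{d-1}$ is a vertical prime divisor, along
which $f'$ is flat with normal fibres. In particular $X'$ is normal, and $f'$ is
as in Notation~\ref{notation:f}.

Define $K_{X'}$ and $K_{Y'}$ by the same forms as $K_X$ and $K_Y$. By base
change, $dx$ generates $\omega_{X'/Y'}$ at the generic point of $E$, so $E$ does
not occur in $K_{X'/Y'}$. Writing $\Delta'$ for the strict transform of
$\Delta$, we get
$$K_{X'/Y'}+\Delta'+f'^*\sigma^*M=-\varphi^*L,$$
because the two sides agree away from $E$ and neither contains $E$. Set
$$B:=\Delta'+f'^*\sigma^*M+\e\varphi^*\Gamma.$$
Fix a general fibre $F$. It misses $f'^*\sigma^*M$ and is not contained in
$\Supp(\Delta'+\varphi^*\Gamma)$, so by (ii) and (S1), $B$ satisfies $(*)$ for a
small rational $\e>0$. Moreover $-(K_{X'/Y'}+B)\equiv(1-\e)\varphi^*L$ is nef.
Theorem~\ref{thm:deg}, for any projective embedding of $X'$, now gives
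$$0\ge\deg B^v\ge\deg f'^*\sigma^*M+\e b\deg E,$$
where $b\ge0$ is the coefficient of $E$ in $\varphi^*\Gamma$.

If $G$ is ample on $Y$ and $c\in\Q_{>0}$, then $M+cG$ is $\Q$-linearly
equivalent to an effective divisor. Letting $c\to0$, we see that
$\deg f'^*\sigma^*M\ge0$. Therefore $b=0$, that is,
$Z\not\subseteq\Supp\Gamma$.
\end{proof}

\begin{cor}\label{cor:inj}
In the setting of Theorem~\ref{thm:inj}, the restriction map
$H^0(X,\lfloor mL\rfloor)\to H^0(Z,\lfloor mL|_Z\rfloor)$ is injective for all
$m\ge1$. Consequently, $\kappa(X,L)\le\kappa(Z,L|_Z)\le\dim X-\dim Y$.
\end{cor}
\begin{proof}
As above, we may assume that $Z\not\subseteq\Supp L$. A non-zero element $u$ of
the kernel would give an effective divisor $\Gamma=L+\frac1m\Div u$ containing
$Z$.
\end{proof}

\begin{rem}
Although we do not need it, the more general \cite[Theorem~4.2]{EG19} also
follows. There $Y$ is projective with canonical singularities and smooth at
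$f(Z)$. The nef divisor $L=g^*K_Y-\pi^*(K_X+\Delta)$ and $\Gamma$ are given on a
normal projective model $X\xleftarrow{\pi}W\xrightarrow{g}Y$ of $f$, with $\pi$
an isomorphism over $X_0$.

First, Theorem~\ref{thm:deg} holds for such a base, with $F$ over a smooth
point. Indeed, only finitely many prime divisors are mapped into the singular
locus of $Y$, and each induces a divisorial valuation of $k(Y)$. By
\cite[Lemma~2.45]{KM98}, these valuations have divisorial centres on some normal
projective model $\rho:\tilde Y\to Y$ which is an isomorphism over the smooth
locus. The map to the smooth locus of $\tilde Y$ is then defined in codimension
one, so Theorem~\ref{thm:deg} applies to it. This change of base, with $N$
fixed, only increases $B^v$, by the pull-back of $K_{\tilde Y}-\rho^*K_Y\ge0$.

Second, let $\psi:W'\to W$ be the blow-up of $Z$, and define $B$ on $W'$ by
$K_{W'/Y'}+B=\psi^*(\e\Gamma-L)$. Then $B$ differs from
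$\Delta'+\e\psi^*\Gamma$ by vertical divisors contracted by $W'\to X'$. By
continuity, the inequality $B^v\cdot H^{n-1}\le0$ holds when $H$ is the
pull-back of an ample divisor on $X'$. The contracted divisors then have degree
zero and $E$ has positive degree, so again $b=0$.
\end{rem}

\section{Main theorems}
It remains to specialise Corollary~\ref{cor:inj}. Both theorems are trivial when
$Y$ is a point, so we assume that $\dim Y>0$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-inj}]
A general fibre is connected and normal, and hence good by generic flatness.
Apply Corollary~\ref{cor:inj} with $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may extend the ground field to its algebraic closure, and replace $Y$ by a
smooth projective model. The map $f$ restricts to a proper morphism between
dense open sets \cite[IV.5]{Kol96}, and for a general fibre $F$ the pair
$(F,\Delta_F)$ is klt. Thus we are in the situation of
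Notation~\ref{notation:f}.

A rationally chain connected projective klt pair is rationally connected
\cite[Corollary~1.5]{HM07}, so $f$ is the maximal rationally connected
fibration. The base of this fibration is not uniruled
\cite[Corollary~1.4]{GHS03}, and a smooth projective variety which is not
uniruled has pseudo-effective canonical divisor \cite[Corollary~0.3]{BDPP13}. We
may therefore apply Corollary~\ref{cor:inj} with $M=K_Y$ and $Z=F$. In this case
$L=-(K_X+\Delta)$, and the corollary is exactly the assertion.
\end{proof}

\section{Questions}
The invariant $\mu$ is defined in any characteristic, whereas the operator $T$
exists only in characteristic $p$. This suggests the following.
\begin{ques}
In characteristic zero, can Theorem~\ref{thm:deg} be proved by an equally
explicit construction on the generic fibre, without reduction modulo $p$?
\end{ques}

\end{document}
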